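\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\PV}{\mathsf{PV}}
\renewcommand{\S}{\mathsf{S}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\BB}{\mathsf{BB}}
\newcommand{\LLIND}{\mathsf{LLIND}}
\newcommand{\UB}{\mathit{UB}}
\newcommand{\Cand}{\mathit{Cand}}
\newcommand{\Err}{\mathit{Err}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cut}{{\upharpoonright}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf On the Consistency of Superlinear\\
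Circuit Lower Bounds for Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture attributed to Kolmogorov says that every problem in~$\P$ has
linear-size circuits. We prove unconditionally that its failure is
consistent with the bounded arithmetic~$\R^1_2$, even after adding all
polynomial-time functions and all true universal sentences about them. The
proof shows that almost linear-size circuits for~$\P$ cannot be learned in
polylogarithmically many rounds of parallel equivalence queries. The
previous bound was $o(\log n/\log\log n)$ single queries. We also show that
our bound is optimal for relativizing proofs. For circuits of size
$n^{1+O(1/r(n))}$, relative to every oracle $r^{O(1)}$ rounds are too few,
while any given $r^{\omega(1)}$ rounds suffice relative to some oracle. In
particular, the Kraj\'{\i}\v{c}ek--Oliveira problem for~$\S^1_2$ has a
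negative answer relative to an oracle and its true universal theory.
\end{abstract}

\section{Introduction}

Theories of bounded arithmetic measure the complexity of the concepts used
in a proof. Cook's theory~$\PV_1$ \cite{Cook,KPT} has induction for
properties in~$\P$, and Buss' theory~$\S^1_2$ \cite{Buss} has polynomially
many steps of induction for properties in~$\NP$. This paper is about the
interval between them:
\begin{equation}\label{eq:chain}
\PV_1\ \subseteq\ \PV_1+\BB(\Sigma^b_1)\ \subseteq\
\PV_1+\LLIND(\Sigma^b_1)\ \subseteq\ \S^1_2 .
\end{equation}
The replacement scheme $\BB(\Sigma^b_1)$ collects polynomially many
$\NP$-witnesses into one. The scheme $\LLIND(\Sigma^b_1)$ allows
logarithmically many steps of induction for properties in~$\NP$. The third
theory is thus the theory~$\R^1_2$ of Allen~\cite{Allen} and
Takeuti~\cite{Takeuti} with symbols for all polynomial-time functions. All
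three inclusions are proper unless $\NP\subseteq\Ppoly$~\cite{JT}.

No problem in~$\P$ is known to require circuits of superlinear size. The
conjecture that none does is attributed to Kolmogorov (see
\cite[Section~20.2]{Jukna}). It implies $\P\neq\NP$ by Kannan's
theorem~\cite{Kannan}, and it is generally believed to be false. Short of
refuting it, one can try to make it fail in a model of one of the
theories~\eqref{eq:chain}. This rules out every proof of the conjecture that
the theory can formalize, and the stronger the theory, the more is ruled
out.

\subsection{Previous consistency results}

We use the formalization of Kraj\'{\i}\v{c}ek and Oliveira~\cite{KO}.

\begin{definition}\label{def:UB}
Let $f$ be a unary $\PV$-symbol, let $s(n)$ be a size bound given by a
$\PV$-symbol, and let $c\in\N$. The sentence $\UB^c_s(f)$ states that for
every length $n>1$ there is a circuit~$C$ with $n$ inputs and size at most
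$c\cdot s(n)$ such that
\[
\forall x{\in}\{0,1\}^n\ \big(C(x){=}1\leftrightarrow f(x){\neq}0\big).
\]
\end{definition}

The set $\{\neg\UB^c_s(f)\mid c\in\N\}$ expresses that the language
$L_f:=\{x\mid f(x)\neq0\}$ has no circuits of size~$O(s)$.
Kraj\'{\i}\v{c}ek and Oliveira proved that for $s(n)=n^k$ and a suitable~$f$,
depending on~$k$, this set is consistent with~$\PV_1$. They left open whether
the same holds for~$\S^1_2$; see also \cite[Open Problem~5.1]{Oliveira}. For
$\S^1_2$ such a result is known with $\NP$ in place of~$\P$~\cite{BKO}.
For~$\P$, the strongest theory reached so far is $\PV_1+\BB(\Sigma^b_1)$, by
Je\v{z}il and Tsintsilidas~\cite{JT}. Nothing better was known for linear
size.

The results for~$\P$ rest on witnessing theorems. These turn a proof of
$\UB^c_s(f)$ into a \emph{learner}: a polynomial-time algorithm that proposes
circuits for~$L_f$, receives a counterexample to each, and arrives at a
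correct circuit after a bounded number of rounds. The number of rounds is
constant for the first two theories in~\eqref{eq:chain}, polylogarithmic for
the third, and polynomial for~$\S^1_2$. Santhanam and Williams~\cite{SW}
ruled out learners that receive no counterexamples. Carmosino, Kabanets,
Kolokolova and Oliveira~\cite{CKKO} proved that, for each~$c$, some language
in~$\P$ has no circuits of size $n(\log n)^c$ learnable from
$o(\log n/\log\log n)$ counterexamples. This is fewer than the $\log n$
rounds that a single instance of $\LLIND$ can use.

\subsection{New consistency results}

Let $\R$ be the theory $\PV_1+\LLIND(\Sigma^b_1)$ together with all true
universal $\PV$-sentences. Our first result is that $\R$ does not prove
Kolmogorov's conjecture.

\begin{theorem}\label{thm:consistency}
Let $\varepsilon>0$ and let $s$ be a size bound with
$s(n)\le n\cdot2^{(\log n)^{1-\varepsilon}}$ for all large~$n$. There is a
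$\PV$-symbol~$f$ such that $\R+\{\neg\UB^c_s(f)\mid c\in\N\}$ is consistent.
\end{theorem}

This follows from a tradeoff between the size of the proposed circuits and
the number of rounds. Our learners may propose polynomially many circuits in
each round; the precise definition is in Section~\ref{sec:prelim}.

\begin{definition}
A \emph{rate} is a non-decreasing function $r:\N\to\N\setminus\{0\}$ that is
computable in time polynomial in~$n$ and satisfies $r(n^2)=O(r(n))$.
\end{definition}

\begin{theorem}\label{thm:lower}
Let $r$ be an unbounded rate and let $s(n)\le n^{1+O(1/r(n))}$. Some language
in~$\P$ has no learner of size~$O(s)$ with $r^{O(1)}$ rounds.
\end{theorem}

For size $n(\log n)^c$ this raises the $o(\log n/\log\log n)$
counterexamples of~\cite{CKKO} to any polylogarithmic number of rounds, with
polynomially many counterexamples in each.

Theorems~\ref{thm:consistency} and~\ref{thm:lower} hold relative to every
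oracle. Our second main result is that no relativizing proof handles more
rounds, at any rate.

\begin{theorem}\label{thm:upper}
Let $r$ be a rate and let $g:\N\to\N$ be non-decreasing and unbounded. There
is an oracle relative to which every language in~$\P$ has a learner of size
$O\big(n^{1+1/r(\lceil\sqrt n\,\rceil)}\big)$ with $(2r(n))^{g(n)}$ rounds.
The learner proposes one circuit per round.
\end{theorem}

The extreme cases are these. For a logarithmic rate, linear-size circuits are
learnable in barely superpolylogarithmically many rounds. For a constant
rate, circuits of size $n^{1+\varepsilon}$ are learnable in an arbitrarily
slowly growing number of rounds.

To state the consequence for theories, add a symbol~$\alpha$ for the oracle.
Let $\U^A$ be the set of universal $\PV(\alpha)$-sentences that are true when
$\alpha$ denotes~$A$, and let $\R^A$ be $\U^A+\LLIND(\Sigma^b_1(\alpha))$.

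\begin{corollary}\label{cor:barrier}\
\begin{enumerate}[label=(\alph*)]\itemsep=0pt
\item Let $s(n)=n$. There is an oracle~$A$ such that, for every
$\PV(\alpha)$-symbol~$f$, the theory $\S^1_2(\alpha)+\U^A$ proves
$\UB^c_s(f)$ for some~$c$.
\item Let $k\ge1$ and $s(n)=\lceil n^{1+1/k}\rceil$. There is an oracle~$A$
such that, for every $\PV(\alpha)$-symbol~$f$, the theory $\R^A$ proves
$\UB^c_s(f)$ for some~$c$.
\end{enumerate}
\end{corollary}

So a proof that relativizes and tolerates true universal axioms can neither
replace $\R$ by~$\S^1_2$ in Theorem~\ref{thm:consistency} nor raise the size
to $n^{1+\varepsilon}$. This settles the relativized form of the
Kraj\'{\i}\v{c}ek--Oliveira problem. We do not settle the unrelativized
problem for~$\S^1_2$.

\subsection{Computing with names}

Call a circuit a \emph{name} of its truth table. If $\P$ has small circuits,
then strings with short names are closed under polynomial-time functions: one
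replaces the long argument by its name and applies the upper bound at the
length of the name. Atserias, Buss and M\"uller~\cite[Section~6]{ABM}
eliminate set parameters in this way. A short name of a proposed circuit fits
inside an input to that circuit, and then diagonalization gives a
counterexample. This is the argument of~\cite{SW}.

The difficulty is to repeat it, because the next proposal depends on the name
just used. There are two known ways to continue. One can compute the names in
polynomial time and regard the whole history as a new polynomial-time
computation~\cite{KO}. Names then stay short, but the exponent of the running
time grows, so this works a constant number of times. Alternatively, one can
take the last name as the input of the next computation. Then the time is
fixed, but each name is longer than the last by the overhead of the circuits.
For polylogarithmic overhead this gives the bound of~\cite{CKKO}.

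We nest the two, somewhat like the checkpoints in Bennett's reversible
simulation~\cite{Bennett}. After $\Omega(r)$ steps of the second kind, one
step of the first kind brings the length back down. Seen from outside, the
whole block lengthens the name no more than a single step does. Hence blocks
can serve as the steps of a larger block, and $t$ levels of nesting give
$\Omega(r^t)$ rounds.

The oracle of Theorem~\ref{thm:upper} is designed so that nothing much better
is possible. As in Wilson's construction~\cite{Wilson}, it stores the results
of computations behind hidden strings. We rank these strings by ordinals
below~$\omega^\omega$, whose Cantor normal forms record the nesting.

\section{From proofs to learners}

\subsection{Preliminaries: bounded arithmetic and learning}\label{sec:prelim}

We refer to~\cite{Krajicek} for background. Logarithms are binary. We write
$|x|$ for the length of a string, or of the binary representation of a
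number, and we code strings by numbers in the usual way.

\paragraph{Theories.}
The language $\PV$ has a symbol for every polynomial-time algorithm. Let $\U$
be the set of true universal $\PV$-sentences. It contains the axioms
of~$\PV_1$. In particular, it proves induction for open formulas, and it
proves that open formulas are closed under sharply bounded quantifiers
$\forall i{\le}|t|$ and $\exists i{\le}|t|$. The $\Sigma^b_1$-formulas are
built from open formulas by $\wedge$, $\vee$, sharply bounded quantifiers and
bounded existential quantifiers. Such a formula is \emph{strict} if it has
the form $\exists y{\le}t\ \theta$ with $\theta$ open. The theory $\R$ is
$\U$ plus the universal closures of
\[
\varphi(0)\wedge\forall i{<}\|b\|\ \big(\varphi(i)\to\varphi(i+1)\big)
\to\varphi(\|b\|)
\]
for $\varphi\in\Sigma^b_1$, where $\|b\|$ is the length of~$|b|$. The
induction scheme of~$\S^1_2$ has $|b|$ in place of~$\|b\|$.

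\paragraph{Circuits.}
Circuits have one output, gates of fan-in at most two, and constants. The
\emph{size} of a circuit is its number of inputs, gates and wires. We
identify a circuit with its code. A circuit of size $s\ge2$ has a code of
length at least~$s$ and at most $O(s\log s)$.

\paragraph{Learners.}
A \emph{transcript} for length~$n$ is a finite sequence of lists of $n$-bit
strings. A \emph{learner of size~$s$} is a polynomial-time function~$S$ for
which there is a polynomial~$p$ with the following property. For every~$n$
and every transcript~$\tau$, the value $S(1^n,\tau)$ is a possibly empty list
of at most $p(n)$ circuits, each with $n$ inputs and size at most~$s(n)$.

Fix a language~$L$. A \emph{counterexample} to a circuit is an input on which
it disagrees with~$L$. A transcript $(Y_1,\ldots,Y_l)$ is \emph{valid} if,
for each $i\le l$, the list~$Y_i$ consists of one counterexample to each
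circuit in $S(1^n,(Y_1,\ldots,Y_{i-1}))$, in order. We call $S$ a
\emph{learner for $L$ with $q$ rounds} if, for all large~$n$, no valid
transcript has $q(n)$ lists. In other words, whatever counterexamples $S$
receives, it proposes a correct circuit within $q(n)$ rounds.

\paragraph{Oracles.}
Relative to an oracle~$A$, all algorithms may query~$A$, and circuits may
have $A$-gates of any fan-in. The wires into these gates count towards the
size.

\subsection{Witnessing}

Witnessing theorems of the following kind are due to Je\v{z}il and
Tsintsilidas~\cite{JT}. We include a proof of the form we need. It uses
Avigad's Herbrand saturation~\cite{Avigad}; see also~\cite{Zambella}.

\begin{lemma}\label{lem:witness}
If $\R$ proves $\UB^c_s(f)$, then $L_f$ has a learner of size $c\cdot s$ with
$(\log n)^{O(1)}$ rounds.
\end{lemma}

\begin{proof}
Let the open formula $\Cand(u,C)$ say that $C$ is a circuit with $|u|$ inputs
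and size at most $c\cdot s(|u|)$. Let the open formula $\Err(C,x)$ say that
$x$ is a counterexample to~$C$ with respect to~$L_f$.

Consider machines that query a function $h:\N\to\N$ with $|h(y)|\le|y|$. Call
such a machine \emph{shallow} if it is clocked to run in polynomial time and
to ask its queries in polylogarithmically many parallel batches. Extend $\PV$
by a symbol for each shallow machine, including one for $h$ itself. Let
$\U^*$ be the set of universal sentences of this language that are true for
every~$h$. Shallow machines are closed under the following operations, and
$\U^*$ contains their defining equations.
\begin{enumerate}[label=(\roman*)]\itemsep=0pt
\item Composition, and definition by cases on open formulas.
\item Passing from $g$ to the function that maps $b,z,\bar a$ to the sequence
of values $\min\{g(i,\bar a),z\}$ for $i\le|b|$. Here the copies of~$g$ run
in parallel.
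\item Passing from $g$ to the function that maps $b,z,y_0,\bar a$ to
$(y_0,\ldots,y_{\|b\|})$, where $y_{i+1}=\min\{g(i,y_i,\bar a),z\}$.
\end{enumerate}

\noindent\emph{Claim:} For a new constant~$a$, the following theory is
inconsistent:
\[
T_0:=\U^*+|a|{>}1+\forall C\,\big(\Cand(a,C)\to\Err(C,h(C))\big).
\]

The claim implies the lemma. By Herbrand's theorem and~(i), there is a
shallow machine that, for every~$h$ and every $u$ with $|u|>1$, outputs a~$C$
satisfying $\Cand(u,C)$ and $\neg\Err(C,h(C))$. On~$1^n$, the learner runs
this machine on $u=2^n-1$. For each batch it proposes the new queries~$C$
that satisfy $\Cand(u,C)$, and uses the counterexamples as the answers. It
answers repeated queries as before, and all other queries by~$0$. In one more
round it proposes the output of the machine. A valid transcript that includes
this last round would define a function~$h$ with $\Err(C,h(C))$ for the
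output~$C$. So there is no such transcript.

To prove the claim, suppose $T_0$ is consistent. Add countably many new
constants, and enumerate the open formulas of the enlarged language as
$\theta_j(\bar x,y)$. Given~$T_j$, choose constants~$\bar e$ that occur
neither in~$T_j$ nor in~$\theta_j$. Let $T_{j+1}$ be
$T_j+\forall y\,\neg\theta_j(\bar e,y)$ if this is consistent, and $T_j$
otherwise. In the second case $T_j$ proves
$\forall\bar x\exists y\,\theta_j$. By Herbrand's theorem and~(i), it then
proves $\forall\bar x\,\theta_j(\bar x,t(\bar x))$ for some term~$t$. Take a
model of $\bigcup_jT_j$ and let $K$ be the substructure formed by the values
of closed terms. All axioms are universal, so $K$ satisfies them. Therefore,
for open~$\theta$ with parameters from~$K$,
\begin{equation}\label{eq:saturated}
K\models\forall\bar x\exists y\,\theta(\bar x,y)\quad\text{implies}\quad
K\models\forall\bar x\,\theta(\bar x,t(\bar x))
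\end{equation}
for some term~$t$ with parameters.

We show that $K\models\R$. Suppose $K$ satisfies
$\forall i{\le}|b|\,\exists y{\le}z\ \theta(i,y)$ with $\theta$ open.
By~\eqref{eq:saturated} a term supplies the witnesses, and by~(ii) they form
a sequence in~$K$, bounded by a $\PV$-term in $b$ and~$z$. By induction on
formulas, every $\Sigma^b_1$-formula is thus equivalent in~$K$ to a strict
one.

It remains to verify induction for a strict formula~$\varphi(i)$. Write it as
$\exists y\,\theta(i,y)$, with the bound on~$y$ included in the open
$\PV$-formula~$\theta$. Choose $z\in K$ above these bounds for all
$i\le\|b\|$. If the premises of the induction axiom hold, then
$\theta(0,y_0)$ holds for some~$y_0$, and
\[
K\models\forall i,y\ \exists y'\
\big(i{<}\|b\|\wedge\theta(i,y)\to\theta(i+1,y')\big).
\]
By \eqref{eq:saturated} and~(iii), $K$ contains a sequence
$(y_0,\ldots,y_{\|b\|})$ such that $\theta(i,y_i)$ implies
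$\theta(i+1,y_{i+1})$ for all $i<\|b\|$. Open induction
gives~$\varphi(\|b\|)$.

So $K$ satisfies $\R$, and hence $\UB^c_s(f)$. But every candidate circuit
for length~$|a|$ has a counterexample in~$K$. This contradiction proves the
claim.
\end{proof}

\section{Long computations with short names}\label{sec:names}

Let $r$ and $s$ be as in Theorem~\ref{thm:lower}. Every rate is at most
polylogarithmic, since $r(n^2)=O(r(n))$. Replacing $r(n)$ by
$\min\{r(n),\lceil\sqrt{|n|}\,\rceil\}$ therefore preserves the assumption
on~$s$ and does not change the meaning of~$r^{O(1)}$. So we assume
$r(n)=O(\sqrt{\log n})$. Throughout this section we also assume that the
theorem fails:
\begin{equation}\tag{H}\label{eq:H}
\text{every language in $\P$ has a learner of size $O(s)$ with $r^{O(1)}$
rounds.}
\end{equation}

\subsection{Computing a name}

\begin{definition}
Let $w$ be a string and let $\ell$ be least with $2^\ell>|w|$. A \emph{name}
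of~$w$ is a circuit with $\ell$ inputs whose truth table is $w10\cdots0$.
\end{definition}

A name determines~$w$. By the \emph{length} of a name we mean the length of
its code.

If $n^{1/4}\le m\le n^{1/2}$, then $r(4m)=\Omega(r(n))$. Hence there is an
integer $b\ge2$, depending only on $r$ and~$s$, such that
$s(4m)\le4m\cdot n^{(b-1)/r(n)}$ for all large~$n$ and all such~$m$. Set
\[
\Lambda=\Lambda(n):=2^{\lceil b|n|/r(n)\rceil}.
\]
Since $n^{1/r(n)}\ge2^{\Omega(\sqrt{\log n})}$, we have, uniformly for $m$ in
this range,
\begin{equation}\label{eq:Lambda}
s(4m)\cdot\log n=o(\Lambda m).
\end{equation}
In the next lemma the length of the name does not depend on the running time
of~$H$. Only the threshold for~$n$ and the time to find the name do.

\begin{lemma}\label{lem:rename}
For every polynomial-time function $H(1^n,m,D)$ there is a polynomial-time
function $H^*(1^n,m,D)$ with the following property. For all large~$n$, all
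$m$ with $n^{1/4}\le m\le n^{1/2}$ and all strings $D$ with $|D|\le m$, the
value $H^*(1^n,m,D)$ is a name of $H(1^n,m,D)$ of length at most~$\Lambda m$.
\end{lemma}

\begin{proof}
Let $[D,n,i]_m$ be the string of length~$4m$ that consists of $D10\cdots0$ in
$2m$ bits, followed by $n$ and~$i$ in binary with $m$ bits each. Let $L$
contain $[D,n,i]_m$ if $n\le m^4$ and bit number~$i$ of the infinite string
$H(1^n,m,D)\,1\,0\,0\cdots$ is~$1$. Bits are numbered from~$0$. The condition
$n\le m^4$ ensures $L\in\P$. By~\eqref{eq:H}, let $S$ be a learner for~$L$.

The function $H^*$ first computes $w:=H(1^n,m,D)$ and the least $\ell$ with
$2^\ell>|w|$. Then $\ell=O(\log n)$, so $\ell\le m$ for large~$n$, and the
set
\[
X:=\{[D,n,i]_m\mid i<2^\ell\}
\]
has polynomial size. Next, $H^*$ runs $S$ at length~$4m$. As long as every
proposed circuit has a counterexample in~$X$, it answers with the first such
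counterexamples. The transcript built in this way is valid. So within
$r(4m)^{O(1)}$ rounds $S$ proposes a circuit~$C$ that agrees with $L$ on all
of~$X$. This takes polynomial time. The circuit $C$ may still err
outside~$X$, which does not matter.

Finally, $H^*$ replaces all inputs of~$C$, except those for the $\ell$ lowest
bits of~$i$, by the constants they take on~$X$. The result is a name of~$w$
of size $O(s(4m))$. By~\eqref{eq:Lambda}, its length is at most $\Lambda m$
for large~$n$.
\end{proof}

\subsection{Nesting}

Let $G(1^n,D)$ be a polynomial-time function. For a given~$n$, an
\emph{orbit from~$D_0$} is a sequence $D_1,\ldots,D_l$ in which each~$D_i$ is
a name of $G(1^n,D_{i-1})$.

\begin{lemma}\label{lem:orbit}
Let $G$ be a polynomial-time function and let $k\in\N$. For all large~$n$
there is an orbit from the empty string that has at least $r(n)^k$ terms,
each of length at most~$n^{1/2}$.
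\end{lemma}

\begin{proof}
Set $t:=k+1$, and let $v=v(n)$ be the largest integer with
$\Lambda^{tv+1}\le n^{1/5}$. Since $\log\Lambda=\Theta(\log n/r(n))$ and $r$
is unbounded, $v=\Theta(r(n))$. Both $\Lambda$ and~$v$ are computable in time
polynomial in~$n$.

\medskip
\noindent\emph{Claim:} For every $j\le t$ there is a polynomial-time
function~$H_j$ such that the following holds for all large~$n$. If
\[
n^{1/4}\le m,\qquad \Lambda^{jv+1}m\le n^{1/2},\qquad |D|\le m,
\]
then $H_j(1^n,m,D)$ is an orbit from~$D$ such that
\begin{enumerate}[label=(\alph*)]\itemsep=0pt
\item it has at least $v^j$ terms,
\item all its terms have length at most $\Lambda^{jv+1}m$,
\item its last term has length at most $\Lambda m$.
\end{enumerate}

The claim implies the lemma. Take $j=t$, $m=\lceil n^{1/4}\rceil$ and $D$
empty. For large~$n$ we have $\Lambda^{tv+1}m\le n^{1/5}m\le n^{1/2}$ and
$v^t\ge r(n)^k$.

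We prove the claim by induction on~$j$. For $j=0$, apply
Lemma~\ref{lem:rename} to~$G$ and take the orbit with the single term
$G^*(1^n,m,D)$.

Assume we have~$H_j$, and let $n,m,D$ satisfy the conditions for $j+1$. Set
$E_0:=D$. For $i=0,\ldots,v-1$ compute
\[
O_i:=H_j(1^n,\Lambda^im,E_i),
\]
and let $E_{i+1}$ be the last term of~$O_i$. The claim for~$j$ applies to
each of these calls. Indeed, $|E_i|\le\Lambda^im$ follows inductively
from~(c), and
\[
\Lambda^{jv+1}\cdot\Lambda^im\le\Lambda^{(j+1)v}m\le n^{1/2}.
\]
So the concatenation~$O$ of $O_0,\ldots,O_{v-1}$ is an orbit from~$D$. It has
at least $v^{j+1}$ terms, all of length at most $\Lambda^{(j+1)v}m$.

The last term~$E_v$ may be too long for~(c). To repair this, define
\[
H(1^n,m,D):=G(1^n,E_v),
\]
where $E_v$ is computed from $(1^n,m,D)$ as above. We let $H$ abort if
$m>n$ or if some $E_i$ is longer than~$n$. Then $H$ makes $O(\log n)$ calls
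to~$H_j$ and one call to~$G$, all on inputs of length $O(n)$, so it runs in
polynomial time. By Lemma~\ref{lem:rename}, $H^*(1^n,m,D)$ is a name of
$G(1^n,E_v)$ of length at most~$\Lambda m$. Let $H_{j+1}(1^n,m,D)$ be $O$
followed by this name. This is an orbit from~$D$ satisfying (a)--(c) for
$j+1$.

The induction applies Lemma~\ref{lem:rename} to $t+1$ functions, none of
which depends on~$n$. So one threshold for~$n$ serves for all of them.
\end{proof}

\section{Consistency for $\P$}

\subsection{A diagonal language}

For a circuit~$D$ and a number~$j$, let $y_n(D,j)$ be a code of the pair
$(D,j)$, padded by $10\cdots0$ to length~$n$. For large~$n$, this is defined
whenever $|D|\le n^{1/2}$ and $j$ is bounded by a fixed polynomial in~$n$.

The language $\Delta$ is decided as follows. On an input $y=y_n(D,j)$,
evaluate $D$ at the $n^2$ points $jn^2,\ldots,(j+1)n^2-1$. If the resulting
string has the form $C10\cdots0$ for a circuit~$C$ with $n$ inputs, then
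accept if and only if $C(y)=0$. Reject in all other cases, including those
where $y$ is not of this form or $D$ has too few inputs. Clearly
$\Delta\in\P$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Assume~\eqref{eq:H}. Then $\Delta$ has a learner~$S$ of size $O(s)$ with
$q(n):=r(n)^k$ rounds, for some~$k$. Let the polynomial $p$ bound the number
of circuits that $S$ proposes in a round. As $s(n)\le n^{1+o(1)}$, these
circuits have codes shorter than~$n^2$ for large~$n$.

Consider transcripts~$\tau$ that have at most $q(n)$ lists, each with at most
$p(n)$ entries. For such a~$\tau$, let $W(\tau)$ be the string that consists
of $p(n)$ blocks of length~$n^2$, followed by the code of~$\tau$. If
$S(1^n,\tau)=(C_0,\ldots,C_{l-1})$, then block number~$j$ is $C_j10\cdots0$
for $j<l$, and is all zeros for $j\ge l$. Fix $e$ such that
$2|W(\tau)|\le n^e$ for all these~$\tau$ and all large~$n$.

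Let $D$ be a name of $W(\tau)$ with $|D|\le n^{1/2}$. By the definition
of~$\Delta$, for each $j<l$,
\[
y_n(D,j)\in\Delta\quad\Longleftrightarrow\quad C_j(y_n(D,j))=0 .
\]
So $y_n(D,j)$ is a counterexample to~$C_j$. Write $\tau+D$ for $\tau$
extended by the list $(y_n(D,j))_{j<l}$. If $\tau$ is valid, then so is
$\tau+D$.

Define $G(1^n,D)$ as follows. If $D$ is empty, output $W(\tau_0)$ for the
empty transcript~$\tau_0$. If $D$ has length at most~$n^{1/2}$ and is a name
of some $W(\tau)$ where $\tau$ has fewer than $q(n)$ lists, output
$W(\tau+D)$. Otherwise output the empty string. A name of $W(\tau)$ has at
most $e\log n$ inputs, and $\tau$ can be read off its truth table. Hence $G$
is computable in polynomial time.

For large~$n$, Lemma~\ref{lem:orbit} gives an orbit $D_1,\ldots,D_{q(n)}$
from the empty string whose terms have length at most~$n^{1/2}$. By induction
on $i\le q(n)$, the term~$D_i$ is a name of $W(\tau_{i-1})$, and
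$\tau_i:=\tau_{i-1}+D_i$ is valid. So $\tau_{q(n)}$ is a valid transcript
with $q(n)$ lists. This contradicts the choice of~$S$.
\end{proof}

\subsection{Consistency}

\begin{proof}[Proof of Theorem~\ref{thm:consistency}]
Choose an integer $a\ge1/\varepsilon$ and set
$r(n):=\lceil|n|^{1/a}\rceil$ for $n\ge1$, and $r(0):=1$. This is an
unbounded rate, $s(n)\le n^{1+O(1/r(n))}$, and $r^{O(1)}$ means
$(\log n)^{O(1)}$. Let $f$ be a $\PV$-symbol such that $L_f$ is the language
given by Theorem~\ref{thm:lower}. Suppose
$\R+\{\neg\UB^c_s(f)\mid c\in\N\}$ is inconsistent. The sentences
$\UB^c_s(f)$ get weaker as $c$ grows, so by compactness $\R$ proves one of
them. Now Lemma~\ref{lem:witness} contradicts the choice of~$L_f$.
\end{proof}

\begin{remark}
The proofs so far apply without change relative to any oracle~$A$, with
$\R^A$ in place of~$\R$. Names become oracle circuits. In
Lemma~\ref{lem:witness}, shallow machines query~$A$ without restriction, and
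only their queries to~$h$ are counted in batches.
\end{remark}

\section{Optimality}

In this section we prove Theorem~\ref{thm:upper} and
Corollary~\ref{cor:barrier}. Fix a rate~$r$, which may now be bounded. Fix
also a non-decreasing unbounded function $\gamma:\N\to\N$ with
$1\le\gamma(m)\le\log m$ for $m\ge2$. How slowly $\gamma$ must grow is
determined at the end of Section~\ref{sec:learn}.

\subsection{Preliminaries: labels}

\paragraph{Scales.}
Set $e_0:=2$ and $e_{j+1}:=e_j+\lceil e_j/r(2^{e_j})\rceil$. The numbers
$2^{e_j}$ are called \emph{scales}. Let $\sigma(n)$ be the least scale that
is at least~$n$. It is computable in time polynomial in~$n$. If
$2^{e_j}<n\le2^{e_{j+1}}$, then $e_{j+1}\le2e_j$ gives
$2^{e_j}\ge\lceil\sqrt n\,\rceil$. Hence, for $n>4$,
\begin{equation}\label{eq:sigma}
\sigma(n)\le n^2\qquad\text{and}\qquad
\sigma(n)\le2n^{1+1/r(\lceil\sqrt n\,\rceil)} .
\end{equation}

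\paragraph{Labels.}
For $h\in\N$, called a \emph{level}, set $T_h:=2^{2^h}$. A pair $(m,h)$ is
\emph{admissible} if $m$ is a scale and $T_h\le m^{\gamma(m)}$. A
\emph{label} is a possibly empty sequence
\[
\nu=\big((m_1,h_1),\ldots,(m_l,h_l)\big)
\]
of admissible pairs with $m_1<\cdots<m_l$ and $h_1>\cdots>h_l$. Its
\emph{scale} is~$m_l$ and its \emph{rank} is the ordinal
\[
\rk(\nu):=\omega^{h_1}\cdot m_1+\cdots+\omega^{h_l}\cdot m_l .
\]
The empty label has scale~$0$ and rank~$0$. A label of scale~$m$ involves
only levels $h\le2\log\log m$, and assigns to each of them at most one of at
most $\log m$ scales. So, for large~$m$, there are at most $2^m$ labels of
scale~$m$, and each has a code of length $O(m)$.

\paragraph{Two operations.}
Let $\nu\cut h$ be obtained from~$\nu$ by deleting the pairs of level
below~$h$. Then $\rk(\nu\cut h)$ is the largest multiple of~$\omega^h$ that
does not exceed $\rk(\nu)$. So, if $\rho$ is a multiple of~$\omega^h$, then
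\begin{equation}\label{eq:cut}
\rk(\nu)<\rho\quad\Longleftrightarrow\quad\rk(\nu\cut h)<\rho .
\end{equation}
If $(m,h)$ is admissible and the scale of~$\nu$ is less than~$m$, let
$\nu*(m,h)$ be $\nu\cut(h+1)$ followed by $(m,h)$. This is a label. In
$\rk(\nu)$ the coefficient of~$\omega^h$ is less than~$m$. Therefore
\begin{equation}\label{eq:star}
\rk(\nu*(m,h))>\rk(\nu),\qquad\text{and}\qquad
(\nu*(m,h))\cut h'=\nu\cut h'\ \text{ for all }h'>h .
\end{equation}

\subsection{The oracle}

For each label~$\nu$, of scale~$m$ say, choose a \emph{password}
$\pi_\nu\in\{0,1\}^{4m}$ uniformly and independently at random. The oracle
answers three kinds of queries. Each kind has fields for a label~$\nu$ and a
string~$\pi$, and we say that the query \emph{uses}~$\nu$ if $\pi=\pi_\nu$.
Each query also has a rank. We write $A_{<\rho}$ for the set of queries
in~$A$ of rank less than~$\rho$, and define $A$ by recursion on rank.
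\begin{enumerate}[label=(\roman*)]
\item $\langle\mathsf{test},\nu,\pi\rangle$ has rank $\rk(\nu)$. It is in~$A$
if $\pi=\pi_\nu$.
\item $\langle\mathsf{next},\nu,\pi,m,h,i,1^{T_h}\rangle$, where $\nu*(m,h)$
is defined and $i<4m$, has rank $\rk(\nu*(m,h))$. It is in~$A$ if
$\pi=\pi_\nu$ and bit number~$i$ of $\pi_{\nu*(m,h)}$ is~$1$.
\item $\langle\mathsf{run},\nu,\pi,M,x\rangle$, where $M$ is a clocked
polynomial-time oracle machine, has rank $\rk(\nu)$. It is in~$A$ if
$\pi=\pi_\nu$ and $M$ accepts~$x$ with oracle $A_{<\rk(\nu)}$.
\end{enumerate}
No other string is in~$A$. Tuples are coded with linear overhead, and the
last entry appears verbatim as a suffix. By~\eqref{eq:star} and induction
on~$\rho$, the set $A_{<\rho}$ depends only on the passwords of labels of
rank less than~$\rho$.

Let $M$ be an oracle machine clocked to run in time~$n^d$, where $d\ge2$. For
input length~$n$ we set
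\begin{equation}\label{eq:mh}
m:=\sigma(n),\qquad h:=\text{the least level with }T_h\ge n^d .
\end{equation}
For large~$n$ we have $m\le T_h<n^{2d}$, and $(m,h)$ is admissible because
$\gamma$ is unbounded.

On inputs of length~$n$, the machine has no time to write a
$\mathsf{next}$-query whose level parameter is $h$ or more. So
\eqref{eq:cut} and~\eqref{eq:star} give the following. Suppose $M$ asks a
query that uses~$\nu$, and let $\rho$ be a multiple of~$\omega^h$. Then
\begin{equation}\label{eq:query}
\text{the query has rank less than }\rho\quad\Longleftrightarrow\quad
\rk(\nu\cut h)<\rho .
\end{equation}

Let $K(x)$ consist of the empty label and all labels used by queries of~$M^A$
on input~$x$. The input may contain short passwords, and $M$ may obtain long
ones from the oracle. The next lemma says that the long ones do not increase
the rank, once the levels below~$h$ are ignored.

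\begin{lemma}\label{lem:secret}
With probability~$1$ the following holds for every~$M$, all large~$n$ and all
$x\in\{0,1\}^n$. The maximum of $\rk(\nu\cut h)$ over $\nu\in K(x)$ is
attained by a label of scale less than~$m$.
\end{lemma}

\begin{proof}
Fix $M$ and a large~$n$. Suppose the conclusion fails for~$x$, and let $\rho$
be the maximum. The empty label does not attain it. Consider the first query
of $M^A$ on~$x$ that uses a label~$\nu$ with $\rk(\nu\cut h)=\rho$. By
assumption, $\nu$ has scale $m'\ge m\ge n$.

Every earlier query that belongs to~$A$ uses a label~$\mu$ with
$\rk(\mu\cut h)<\rho$. By~\eqref{eq:query} it belongs to~$A_{<\rho}$. So up
to this point the computations with oracles $A$ and~$A_{<\rho}$ coincide.
Hence the following event occurs:
\[
E(x,\nu):\quad M\text{ with oracle }A_{<\rk(\nu\cut h)}\text{ on input }x
\text{ asks a query that uses }\nu .
\]

Now fix $x$ and a label~$\nu$ of scale~$m'$. As
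$\rk(\nu)\ge\rk(\nu\cut h)$, the computation in $E(x,\nu)$ is independent
of~$\pi_\nu$. It asks at most $n^d$ queries, so $E(x,\nu)$ has probability at
most $n^d2^{-4m'}$. Summing over $x$ and~$\nu$, the conclusion fails at
length~$n$ with probability at most
\[
2^n\sum_{m'\ge n}2^{m'}\cdot n^d2^{-4m'}\ \le\ 2n^d2^{-2n}.
\]
These bounds have a finite sum. By the Borel--Cantelli lemma, almost surely
the conclusion fails at only finitely many lengths. There are countably many
machines, so the lemma follows.
\end{proof}

From now on the passwords are fixed so that the conclusion of
Lemma~\ref{lem:secret} holds.

\subsection{Learning}\label{sec:learn}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $L$ be decided by~$M^A$, let $n$ be large, and let $m,h$ be as
in~\eqref{eq:mh}.

\medskip
\emph{Description of the learner.} In round~$i$ the learner holds a
label~$\nu_i$ that ends in $(m,h)$, together with its password. It proposes
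the circuit
\[
C_i:\quad x\ \mapsto\
A\big(\langle\mathsf{run},\nu_i,\pi_{\nu_i},M,x\rangle\big).
\]
This is a single oracle gate of fan-in $O(m)$, so by~\eqref{eq:sigma} it has
the required size.

Given $\pi_\mu$ for a label~$\mu$ of scale less than~$m$, the learner can
read the password of $\mu*(m,h)$ with $4m$ $\mathsf{next}$-queries. This
takes polynomial time because $T_h<n^{2d}$. The empty label has the empty
password, so the learner can start with $\nu_1:=((m,h))$.

On receiving a counterexample~$x$ to~$C_i$, the learner simulates $M^A$
on~$x$. Using $\mathsf{test}$-queries it finds the labels in $K(x)$ and their
passwords. Among those of scale less than~$m$ it picks a label~$\mu$ that
maximizes $\rk(\mu\cut h)$; comparing ranks is just a lexicographic
comparison. It sets $\nu_{i+1}:=\mu*(m,h)$ and reads its password.

\medskip
\emph{Progress.} We show that $\rk(\nu_{i+1})>\rk(\nu_i)$. Let
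$\rho:=\rk(\nu_i)$, which is a multiple of~$\omega^h$. Since $x$ is a
counterexample, $M$ gives different results on~$x$ with the oracles $A$
and~$A_{<\rho}$. So $M^A$ asks a query that belongs to~$A$ and has rank at
least~$\rho$. By~\eqref{eq:query}, this query uses a label~$\nu$ with
$\rk(\nu\cut h)\ge\rho$. Lemma~\ref{lem:secret} and~\eqref{eq:star} give
\[
\rk(\nu_{i+1})>\rk(\mu)\ge\rk(\mu\cut h)\ge\rk(\nu\cut h)\ge\rho .
\]
So the labels $\nu_1,\nu_2,\ldots$ are distinct. If $N$ is the number of
labels that end in $(m,h)$, then no valid transcript has $N$ lists.

\medskip
\emph{Counting labels.} Write $\gamma$ for $\gamma(m)$. Let $(m',h')$ be a
pair that precedes $(m,h)$ in some label. Then $m'<m$, $h'>h$ and
\[
m^{2^{h'-h}}\le T_h^{\,2^{h'-h}}=T_{h'}\le(m')^{\gamma}\le m^{\gamma}.
\]
Hence $h<h'\le h+\log\gamma$ and $m^{1/\gamma}\le m'<m$. Up to~$m$, the
logarithm of each scale exceeds that of the previous one by a factor of at
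least $1+1/r(m)\ge2^{1/r(m)}$. So at most $r(m)\log\gamma$ scales lie in the
range for~$m'$. A label that ends in $(m,h)$ is determined by assigning to
each possible level~$h'$ one of these scales or none. Thus
\[
N\le\big(1+r(m)\log\gamma\big)^{\log\gamma}.
\]
By~\eqref{eq:sigma}, $r(m)\le r(n^2)\le a\cdot r(n)$ for a constant~$a$ that
depends only on~$r$. It follows that
\[
N\le(2r(n))^{\phi(\gamma(n^2))},\qquad\text{where }\
\phi(z):=(1+a\log z)\log z .
\]
The function $\phi$ depends neither on~$M$ nor on~$\gamma$. We can therefore
choose $\gamma$ at the outset to grow so slowly that
$\phi(\gamma(n^2))\le g(n)$ for all large~$n$.
\end{proof}

\subsection{Provability}

\begin{proof}[Proof of Corollary~\ref{cor:barrier}]
For~(a), take $r(n):=|n|+1$ and $q(n):=n$. For~(b), take $r(n):=k$ and
$q(n):=|n|$. In both cases there is a non-decreasing unbounded~$g$ with
$(2r(n))^{g(n)}\le q(n)$ for large~$n$. Let $A$ be the oracle given by
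Theorem~\ref{thm:upper}. For every $\PV(\alpha)$-symbol~$f$, the
language~$L_f$ has a learner~$S$ of size $c\cdot s$, for some~$c$, that has
$q$ rounds and proposes one circuit per round. By hard-wiring correct
circuits for finitely many lengths and increasing~$c$, we can assume that $S$
works for all $n>1$.

Argue in the theory in question, and let $n>1$ be a length. Let $\varphi(i)$
state that there is a valid transcript with $i$ lists. Validity is decidable
in polynomial time with oracle~$A$, and for $i\le q(n)$ valid transcripts
have polynomial length. So $\varphi$ can be written as a strict
$\Sigma^b_1(\alpha)$-formula. The theory $\U^A$ proves $\varphi(0)$ and
$\neg\varphi(q(n))$. Induction up to $q(n)$ is available in both cases, and
it gives some $i<q(n)$ with $\varphi(i)$ and $\neg\varphi(i+1)$. Let $\tau$
witness $\varphi(i)$, and let $C$ be the circuit that $S$ proposes on~$\tau$.
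The theory $\U^A$ proves that $C$ has $n$ inputs and size at most
$c\cdot s(n)$, and that any counterexample to~$C$ extends $\tau$ to a witness
of $\varphi(i+1)$. Hence $C$ has no counterexample, and $\UB^c_s(f)$ follows.
\end{proof}

\begin{remark}
Corollary~\ref{cor:barrier} does not suggest that $\S^1_2$ proves
Kolmogorov's conjecture. It identifies what an unprovability proof must do.
Such a proof must either use a property of circuits that fails for oracle
circuits, or exploit that $\S^1_2$ does not prove all true universal
sentences. The arguments of~\cite{SW,KO} and of this paper do neither. We do
not know how to carry out either alternative.
\end{remark}

\end{document}
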